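\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\aE}[1]{{\rightarrow_{#1}}}
\newcommand{\aW}{{\leftarrow}}
\newcommand{\aN}{{\uparrow}}
\newcommand{\aS}{{\downarrow}}
\newcommand{\aNE}{{\nearrow}}
\newcommand{\gate}{{\ast}}

\title{A Simple Physically Universal Turing Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Salo and T\"orm\"a that some two-dimensional Turing machine is efficiently physically universal in both the moving head and the moving tape model.
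The proof uses a new machine, which turns by exchanging arrows with its tape and can permute rows of the tape regardless of their contents.
\end{abstract}

\section{Introduction}

When the states of a dynamical system describe the contents of a space, one can ask how much control the surroundings of a bounded region have over its interior.
Topological transitivity says that a known content can be steered to any other by preparing the surroundings suitably.
Physical universality, introduced by Janzing~\cite{Ja10}, asks for much more: a single preparation must apply a prescribed function to an unknown content, in a time fixed in advance.
The first physically universal cellular automaton is due to Schaeffer~\cite{Sc15a}, and quantum~\cite{Sc15b} and one-dimensional~\cite{SaTo17} examples followed.

Salo and T\"orm\"a~\cite{SaTo23} adapted the notion to Turing machines, in the moving head and moving tape models of K\r{u}rka~\cite{Ku97}.
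They proved that a two-dimensional machine can be physically universal in both models, and efficiently so, meaning that the time is polynomial in the circuit complexity of the task.
Their proof, the only one we know of, has several layers.
Circuits are translated into networks of sequential automata, which are realized by gadgets on the tape.
These networks drive an interactive process that repeatedly sends the head into the region and intercepts it with nested systems of catchers.
The process extracts the input one symbol at a time and then carves the output from a solid block.

In this article we prove the same theorem with a machine that makes these layers unnecessary.
It is based on two ideas.
First, the head turns by exchanging its own arrow with an arrow on the tape, and it never moves a symbol horizontally except by carrying it as its state.
A linear potential then bounds the number of turns, and a single ring of arrows suffices to catch the head.
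Second, two adjacent rows of a special symbol can leapfrog through arbitrary data and reorder its rows, without the head ever stepping on the data.
We can therefore compute in place, along a route that does not depend on the input.

The outline of the argument is not new.
Letting the input disperse, computing on the result and producing the output by a reversed dispersal is the strategy of~\cite{Sc15a}.
From~\cite{SaTo23} we take its adaptation to a single head: escape is proved by a potential function, the head is steered by single-use symbols, the input and the elapsed time are recovered by running the machine backward, and a computed delay equalizes the running times.
Potentials that combine the position of a walker with weights of arrows are familiar from rotor walks~\cite{HoPr10}, and our conditional exchange is a variant of the Fredkin gate~\cite{FrTo82}.
We use no result of these papers.

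The price of the shorter proof is a larger machine.
Ours has eight states, ten symbols and radius $2$, whereas that of~\cite{SaTo23} has five states, two symbols and radius $1$.
We prove nothing about the latter machine.

\section{Preliminaries}

A two-dimensional \emph{Turing machine} $M$ has a finite state set $Q$, a finite alphabet $\Sigma$ with a distinguished symbol $0$, and a radius $r$.
In one step, as a function of its state and the symbols within distance $r$ of the head, it rewrites those symbols, chooses a new state and moves the head a distance of at most $r$.
Distances are measured in the maximum norm.

In the \emph{moving head model}, a configuration is a tape $x \in \Sigma^{\Z^2}$ with at most one head.
We write $(q[\vec v], x)$ if the head is at $\vec v$ in state $q$.
Headless configurations are fixed points.
In the \emph{moving tape model}, a configuration is a pair $(q,x) \in Q \times \Sigma^{\Z^2}$, and after each step the tape is translated so that the head is again at the origin.
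The machine is \emph{reversible} if it acts bijectively.
We use the moving head model unless we say otherwise.

Let $\Pat_m$ be the set of restrictions of configurations to the square $[0,m-1]^2$, and $\Pat^*_m$ the set of those that contain the head.
The union of patterns with disjoint domains is denoted by $\sqcup$, and $P \sqcup 0$ is the extension of $P$ by zeros to the whole plane.

Circuits consist of binary NAND gates.
A cell is encoded by one wire for each of its possible contents, exactly one of which is true.
The size of a circuit counts its gates and its input and output wires.
Other standard conventions change sizes only polynomially.

\section{Physical Universality in Turing Machines}

The following definition is that of~\cite{SaTo23}, with sets and functions in place of tuples.
A set $A \subset \Pat^*_m$ has \emph{disjoint $0$-orbits} if the configurations $P \sqcup 0$ for $P \in A$ have pairwise disjoint orbits.

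\begin{definition}
A machine $M$ is \emph{physically universal in the moving head model} if the following holds for every $m \geq 1$, with $D = [0,m-1]^2$.
For every $A \subset \Pat^*_m$ with disjoint $0$-orbits and every $g : A \to \Pat_m$, there are $x \in \Sigma^{\Z^2 \setminus D}$ and $t \in \N$ such that
\[ M^t(P \sqcup x)|_D = g(P) \quad \text{for all } P \in A. \]
It is \emph{efficiently} physically universal if $t$ can be bounded by a polynomial in the sizes of circuits that decide membership in $A$ and compute $g$.
The definitions for the \emph{moving tape model} are obtained by replacing both $\Pat^*_m$ and $\Pat_m$ with $Q \times \Sigma^D$, and taking iterates and orbits in that model.
\end{definition}

Our goal is the main theorem of~\cite{SaTo23}.

\begin{theorem}
\label{thm:Main}
Some reversible two-dimensional Turing machine is efficiently physically universal in the moving head model and in the moving tape model.
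\end{theorem}

\section{The Machine}

The states of our machine $M$ are called \emph{arrows}, and they also serve as tape symbols:
\[ Q = \{ \aE{1}, \aE{2}, \aE{+}, \aE{-}, \aW, \aN, \aS, \aNE \}, \qquad \Sigma = Q \cup \{0, \gate\}. \]
The first four are the \emph{east arrows} and have direction $(1,0)$.
The others have directions $(-1,0)$, $(0,1)$, $(0,-1)$ and $(1,1)$, respectively.
Two arrows are \emph{parallel} if their directions are equal or opposite.

A step has two phases.
Let the head be at $\vec v$ in state $q$, on the symbol $s$.
In the first phase, nothing happens except in the following two cases.
\begin{itemize}
\item \emph{Turn.} If $s$ is an arrow not parallel to $q$, then $s$ becomes the state and $q$ is written at $\vec v$.
\item \emph{Gate.} If $s = \gate$ and $q$ is an east arrow, then the contents of two cells are exchanged as follows, with coordinates relative to $\vec v$.
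\begin{center}
\begin{tabular}{c|c|l}
$q$ & cells exchanged & condition \\
\hline
$\aE{1}$ & $(0,-1)$ and $(0,1)$ & none \\
$\aE{2}$ & $(0,1)$ and $(0,2)$ & none \\
$\aE{\pm}$ & $(0,1)$ and $(0,2)$ & $(\pm 1,-1)$ and $(\pm 1,-2)$ hold the same symbol
\end{tabular}
\end{center}
\end{itemize}
In the second phase, the head moves by the direction of its current state.
The first phase is an involution, since each operation preserves the condition that triggers it, and the second is a bijection.
Hence $M$ is reversible.

For a given $m \geq 1$, put
\[ N = 7m^3, \qquad T = 2N^2, \qquad B = [-N+1,N-1]^2, \]
and call $[-N,N]^2 \setminus B$ the \emph{ring}.

\begin{lemma}
\label{lem:Escape}
Let $P \in \Pat^*_m$.
In the two-sided orbit of $P \sqcup 0$, all nonzero symbols stay in $[-N+3,N-3]^2$, and the head visits the ring at some time in $[1,T]$ and at some time in $[-T,-1]$.
\end{lemma}

\begin{proof}
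For an arrow $s$, let $h(s) \in \{-1,0,1\}$ be the first coordinate of its direction, and let $h(0) = h(\gate) = 0$.
The potential of a configuration $(q[(a,b)], x)$ in the orbit is
\[ \Phi = h(q) \, a + \sum_{(i,j) \in \Z^2} h(x_{(i,j)}) \, i. \]
If we count the state as a symbol in the column of the head, then the first phase only permutes the symbols of that column.
It thus preserves $\Phi$, as well as the number of nonzero tape symbols in each column.
The second phase adds $h(q)^2$ to $\Phi$.
So $\Phi$ is unchanged by vertical moves and grows by $1$ on every other move.

At all times there are at most $m^2$ nonzero tape symbols, and they lie in the strip $[0,m-1] \times \Z$.
If a move begins or ends in the strip, then $|\Phi| \leq m + m^2(m-1) \leq m^3$ before and after it.
Hence the whole orbit contains at most $2m^3$ non-vertical moves that begin or end in the strip.
Gates and turns happen only in the strip.
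Every gate is followed by a non-vertical move, and every turn is preceded or followed by one, since vertical arrows are parallel.
Thus the orbit contains at most $2m^3$ gates and at most $4m^3$ turns.

Only gates change the set of nonzero cells, and they move symbols a distance of at most $2$.
The nonzero symbols therefore stay within distance $4m^3 + m - 1 \leq N-3$ of the origin.
The turns divide the path of the head into at most $4m^3+1 \leq N$ straight pieces, and a straight piece within $B$ has fewer than $2N$ moves.
So the head leaves $B$ within $T$ steps in both directions of time, and it cannot jump over the ring.
\end{proof}

A step involves cells other than the one under the head only when the head is on a $\gate$.
By the lemma, a step of this orbit taken from a cell of $B$ neither reads nor changes the tape outside $B$.
We may therefore \emph{replace the tape outside $B$ by anything, without affecting the evolution for as long as the head stays in $B$}.

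\section{Guiding the Head}

We will compute by sending the head many times across a rectangle
\[ Z = [-K,K] \times [-K,H], \qquad H \geq K \geq 1, \]
always from west to east.
The next lemma provides the return trips.

\begin{lemma}
\label{lem:Trips}
Let $y_0, \ldots, y_n \in [-K,H]$ and let $q_0, \ldots, q_n$ be east arrows.
There are $x_0, \ldots, x_n \in \Sigma^{\Z^2 \setminus Z}$ and times $t_1, \ldots, t_n = O(n+H)$ such that for all $i \in [1,n]$ and $z \in \Sigma^Z$,
\[ M^{t_i} \bigl( q_{i-1}[(K+1,y_{i-1})], \, z \sqcup x_{i-1} \bigr) = \bigl( q_i[(-K,y_i)], \, z \sqcup x_i \bigr). \]
\end{lemma}

\begin{proof}
Put $a_i = K+i$ and $b_i = -K-1-n+i$, so that both sequences increase with $i$.
Let $x_0$ be zero except for the following four arrows for each $i \in [1,n]$:
\[ \aN \text{ at } (a_i, y_{i-1}), \quad \aW \text{ at } (a_i, H+i), \quad \aS \text{ at } (b_i, H+i), \quad q_i \text{ at } (b_i, y_i). \]
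We claim that on trip $i$ the head turns at these four cells in order and changes nothing else, as in Figure~\ref{fig:Trips}.
We let $x_i$ be the resulting pattern.

Assume the claim for the earlier trips.
The columns $a_i$ and $b_i$ and the row $H+i$ contain no arrows of other trips, so only the first and last legs need checking.
On the first leg, the head can meet only the cells $(a_j, y_{j-1})$ with $j < i$, where trip $j$ has left $q_{j-1}$.
On the last leg, it can meet only the cells $(b_j, y_j)$ with $j > i$, which still hold $q_j$.
All of these are east arrows, and the head is moving east, so it ignores them.
The trip has length $O(n+H)$ and does not involve $z$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\draw [fill=black!10] (0,0) rectangle (6,3);
\node at (3,2.1) {$Z$};
\draw [->] (6,2) -- (7,2) -- (7,3.7) -- (-2,3.7) -- (-2,0.8) -- (0,0.8);
\draw [densely dotted] (0,0.8) -- (6,0.8);
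\draw [->] (6,0.8) -- (8,0.8) -- (8,4.4) -- (-1,4.4) -- (-1,2.4) -- (0,2.4);
\foreach \x/\y in {7/2,7/3.7,-2/3.7,-2/0.8,8/0.8,8/4.4,-1/4.4,-1/2.4}{
  \fill (\x,\y) circle (0.1);
}
\node [below] at (-2,0) {$b_1$};
\node [below] at (-1,0) {$b_2$};
\node [below] at (7,0) {$a_1$};
\node [below] at (8,0) {$a_2$};
\end{tikzpicture}
\end{center}
\caption{Two return trips, with a crossing of $Z$ between them.}
\label{fig:Trips}
\end{figure}

\section{Implementation of Transformations by Passes}

Suppose that a row of $Z$ contains only the symbols $0$ and $\gate$, and that the head enters it from the west with an east arrow $q$ as its state.
The head then crosses $Z$ in $2K+1$ steps, keeps its state, and applies the gate of $q$ at every $\gate$.
We call this a \emph{pass} along the row in state $q$.
All our passes will read and change only cells of $Z$.

\begin{lemma}
\label{lem:Rows}
Suppose that the two top rows of $Z$ are filled with $\gate$.
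Then any permutation of the other rows can be performed by a sequence of $O(H^3)$ passes that does not depend on their contents.
\end{lemma}

\begin{proof}
Call the two rows the \emph{rails}, and suppose that they are currently at heights $y$ and $y+1$.
A pass along the upper rail in state $\aE{1}$ exchanges rows $y$ and $y+2$, which moves the pair of rails up by one.
A pass along the lower rail in state $\aE{1}$ moves the pair down by one in the same way.
Neither changes the order of the other rows.
A pass along the upper rail in state $\aE{2}$ exchanges the two rows just above the rails.
Thus $O(H)$ passes transpose any two consecutive rows other than the rails and bring the rails back to the top.
Every permutation is a product of $O(H^2)$ such transpositions.
\end{proof}

\begin{lemma}
\label{lem:Compute}
Let $S = [-K,K]^2$, let $y \in [-K,K]$, and let $F$ be a function from a subset of $\Sigma^S$ to $\Sigma^S$ computed by a circuit of size $C$.
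There are $x \in \Sigma^{\Z^2 \setminus S}$ and a time $t_0$, polynomially bounded in $K$ and $C$, such that for all $z$ in the domain of $F$, the configuration
\[ M^{t_0} \bigl( \aE{1}[(K+1,y)], \, z \sqcup x \bigr) \]
has $F(z)$ on $S$ and the head at $(-K,-K)$ in state $\aE{1}$.
\end{lemma}

\begin{proof}
We obtain $Z$ by stacking auxiliary rows on top of $S$, the two highest of which are the rails.
Their initial contents are part of $x$.
It suffices to find polynomially many auxiliary rows and passes, independent of $z$, that replace $z$ by $F(z)$.
Lemma~\ref{lem:Trips} then gives the rest of $x$: it takes the head from $(K+1,y)$ to the first pass, from each pass to the next, and from the last pass to $(-K,-K)$.

An \emph{instruction} is an operation of the form
\[ \text{``if the cell $\vec u$ holds $s$, then write $s'$ in the cell $\vec v$'',} \]
where $s, s' \in \Sigma$.
We abbreviate it as $(\vec u, s) \Rightarrow (\vec v, s')$.

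Suppose first that $\vec u$ and $\vec v$ lie in different rows and in adjacent columns.
Reserve three new auxiliary rows for the instruction: one filled with $s$, one filled with $s'$, and a \emph{mask}, which is zero except for a $\gate$ in the column of $\vec v$.
Use Lemma~\ref{lem:Rows} to make the following rows consecutive, from bottom to top:
\begin{center}
the $s$-row, \quad the row of $\vec u$, \quad the mask, \quad the $s'$-row, \quad the row of $\vec v$.
\end{center}
Make a pass along the mask, in state $\aE{+}$ if the column of $\vec u$ is east of that of $\vec v$, and in state $\aE{-}$ otherwise.
Its only gate compares the content of $\vec u$ with $s$ and, if they agree, exchanges the content of $\vec v$ with $s'$.
Then return all rows to their places.
This executes the instruction and changes nothing else outside the three reserved rows.

For general $\vec u$ and $\vec v$, choose cells $\vec w_1, \ldots, \vec w_j$ with $1 \leq j = O(K)$, each in a new auxiliary row of zeros, so that consecutive terms of $\vec u, \vec w_1, \ldots, \vec w_j, \vec v$ lie in adjacent columns.
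The instruction is executed by the following sequence of instructions of the first kind:
\[ (\vec u, s) \Rightarrow (\vec w_1, \gate), \quad (\vec w_1, \gate) \Rightarrow (\vec w_2, \gate), \quad \ldots, \quad (\vec w_j, \gate) \Rightarrow (\vec v, s'). \]

It remains to evaluate the circuit by instructions.
Represent each wire by an auxiliary cell, initially $0$, with $\gate$ standing for true.
First, for each input wire $\vec w$, which asserts that some $\vec u \in S$ holds $s$, execute $(\vec u, s) \Rightarrow (\vec w, \gate)$.
Next take the NAND gates in order of evaluation.
For one with inputs $\vec w', \vec w''$ and output $\vec w$, execute $(\vec w', 0) \Rightarrow (\vec w, \gate)$ and $(\vec w'', 0) \Rightarrow (\vec w, \gate)$.
Finally, for each output wire $\vec w$, which asserts that $F(z)_{\vec v} = s$, execute $(\vec w, \gate) \Rightarrow (\vec v, s)$.
In total we have used $H = O(KC)$ rows and $O(KC)$ instructions of the first kind, each taking $O(H^3)$ passes.
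\end{proof}

\section{Physical Universality}

We now combine the lemmas.
The head is caught on the ring and led to the start of the computation of Lemma~\ref{lem:Compute}.
That computation writes a pattern which leads the head into the past of the desired output, after a suitable delay.
See Figure~\ref{fig:Ring}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\draw [black!40] (0,0) rectangle (5,5);
\fill [black!10] (1.5,1.5) rectangle (3.5,3.5);
\node at (0.4,4.6) {$S$};
\node at (1.9,3.1) {$B$};
\draw [densely dotted,thick] (2.6,2.6) -- (2.6,2.2) -- (3.5,2.2);
\draw [thick,->] (3.5,2.2) -- (3.5,1.5) -- (1.5,1.5) -- (1.5,3.5) -- (5.4,3.5);
\begin{scope}[xshift=7cm]
\draw [black!40] (0,0) rectangle (5,5);
\fill [black!10] (1.5,1.5) rectangle (3.5,3.5);
\node at (0.4,4.6) {$S$};
\node at (1.9,3.1) {$B$};
\draw [thick] (0,0) -- (0.7,0) -- (1.5,0.8) -- (1.5,3.5) -- (3.5,3.5) -- (3.5,2.3);
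\draw [densely dotted,thick,->] (3.5,2.3) -- (2.6,2.3) -- (2.6,2.7);
\foreach \x/\y in {0.7/0,1.5/0.8,1.5/3.5,3.5/3.5,3.5/1.5,3.5/2.3}{
  \fill (\x,\y) circle (0.07);
}
\node [right] at (3.5,2.3) {$\vec u$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Catching the head (left) and delivering it (right), not to scale. Cutting the corner by $k$ diagonal moves saves $k$ steps.}
\label{fig:Ring}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $A \subset \Pat^*_m$ have disjoint $0$-orbits, and let $g : A \to \Pat_m$.
We may assume that every $g(P)$ contains the head.
Otherwise, increase $m$ by one, pad all patterns with zeros, and put a head in one of the new cells of each headless output.
Let $D = [0,m-1]^2$, let $N$, $T$ and $B$ be as in Lemma~\ref{lem:Escape}, and put $K = 8N^2$ and $S = [-K,K]^2$.

\medskip
\emph{Catching the head.}
Let $c \in \Sigma^{S \setminus D}$ be zero except on the ring, where it has
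\begin{align*}
\aS & \text{ on } \{N\} \times [-N+1,N-1], & \aW & \text{ on } [-N+1,N] \times \{-N\}, \\
\aN & \text{ on } \{-N\} \times [-N,N-1], & \aE{1} & \text{ on } [-N,N] \times \{N\}.
\end{align*}
These arrows form a simple clockwise path of $8N$ cells that leads to $(N+1,N)$.
Let $P \in A$, and start from $P \sqcup c$ with any tape outside $S$.
By Lemma~\ref{lem:Escape}, the head steps onto the ring within $T$ steps.
It either crosses into a side or enters a corner diagonally, so it is not parallel to the arrow it finds.
It therefore turns and follows the path, arriving at $(N+1,N)$ in state $\aE{1}$ at some time $\tau(P) \leq T + 8N$.
Let $z(P) \in \Sigma^S$ be the tape on $S$ at that time.

\medskip
\emph{Recovering the input.}
Given $z(P)$, run $M^{-1}$ from $(\aE{1}[(N+1,N)], z(P) \sqcup 0)$ until the configuration has the form $P' \sqcup c \sqcup 0$ with $P' \in A$.
This happens after $\tau(P)$ steps, with $P' = P$, and we claim that it does not happen sooner.
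Otherwise $M^j(P \sqcup c \sqcup 0) = P' \sqcup c \sqcup 0$ for some $0 < j \leq \tau(P)$.
The head is in $D$ at time $j$, so it has not yet reached the ring, and hence $M^j(P \sqcup 0) = P' \sqcup 0$.
Disjointness of the $0$-orbits gives $P' = P$.
But then the head stays in $B$ forever in the orbit of $P \sqcup 0$, contrary to Lemma~\ref{lem:Escape}.
Thus the procedure finds $P$ and $\tau(P)$.

\medskip
\emph{Delivering the head.}
Let $R \in \Pat^*_m$, and let $\sigma(R) \leq T$ be the least positive integer for which the head of $M^{-\sigma(R)}(R \sqcup 0) = (q[\vec u], y)$ is on the ring.
By Lemma~\ref{lem:Escape}, $y$ is zero outside $B$, so $q$ points from $\vec u$ into $B$.
In particular, if $\vec u$ is a corner of the ring, then $\vec u = (-N,-N)$ and $q = \aNE$.
For $1 \leq k < K-N$, let $w(R,k) \in \Sigma^S$ agree with $y$ except for the six arrows
\begin{align*}
& \aNE \text{ at } (-N-k,-K), && \aN \text{ at } (-N,-K+k), && \aE{1} \text{ at } (-N,N), \\
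& \aS \text{ at } (N,N), && \aW \text{ at } (N,-N), && q \text{ at } \vec u.
\end{align*}
Start the head on $w(R,k)$ at $(-K,-K)$ in state $\aE{1}$.
It makes $K-N-k$ moves east, $k$ moves northeast and $K-N-k$ moves north, reaching $(-N,-N)$.
It then follows the ring clockwise for some number $\ell(R) < 8N$ of steps, independent of $k$, until it reaches $\vec u$.
There it is not parallel to $q$, so it takes the state $q$ and enters $B$.
From then on it follows the orbit of $R \sqcup 0$ for as long as it stays in $B$.
Hence $D$ contains exactly $R$, including the head, at time
\begin{equation}
\label{eq:Delivery}
2(K-N) - k + \ell(R) + \sigma(R).
\end{equation}

\medskip
\emph{Timing.}
For $P \in A$, put
\[ k(P) = \tau(P) + \ell(g(P)) + \sigma(g(P)), \qquad F(z(P)) = w(g(P), k(P)). \]
We have $1 \leq k(P) \leq 2T + 16N < K-N$, and $z(P)$ determines $P$, so $F$ is well defined.
To compute $F$, one recovers $P$ and $\tau(P)$ as above, evaluates $g(P)$, runs $M^{-1}$ on $g(P) \sqcup 0$ and writes down the six arrows.
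This takes polynomially many operations in $m$, each of them elementary or a call to the circuit for $A$ or $g$.
Unrolling the computation gives a circuit for $F$ whose size is polynomial in the sizes of those two circuits, which are at least $m^2$.

Let $x$ and $t_0$ be given by Lemma~\ref{lem:Compute} for $F$ and the row $N$, and run $M$ from $P \sqcup c \sqcup x$.
After $\tau(P) + (K-N)$ steps the head is at $(K+1,N)$ in state $\aE{1}$, and the tape is $z(P) \sqcup x$.
After $t_0$ more steps, $S$ holds $w(g(P),k(P))$ and the head is at $(-K,-K)$ in state $\aE{1}$.
By~\eqref{eq:Delivery} and the choice of $k(P)$, the square $D$ contains $g(P)$ after a further $2(K-N) - \tau(P)$ steps.
The total time is
\[ t = t_0 + 3(K-N), \]
which is independent of $P$ and polynomially bounded.
This settles the moving head model.

\medskip
\emph{The moving tape model.}
Regard the elements of $Q \times \Sigma^D$ as patterns of $\Pat^*_m$ with the head at the origin.
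If the $0$-orbits of two of them meet in the moving head model, then recentering at the head shows that they meet in the moving tape model.
The result just proved therefore applies to any task in the moving tape model.
At time $t$ the head is back at the origin, so the two models give the same state and tape.
\end{proof}

As in~\cite{SaTo23}, topological mixing comes as a byproduct.

\begin{corollary}
The machine $M$ is topologically mixing in both models.
\end{corollary}

\begin{proof}
Consider the last trip in Lemma~\ref{lem:Trips}.
Raising its two upper arrows by $j \geq 1$ rows lengthens it by $2j$ steps.
To add one more step, replace its $\aN$ by $\aNE$, put a new $\aN$ one cell to the northeast, and move its $\aW$ one cell east.
The earlier trips are unaffected, so $t$ can be replaced by any $t' \geq t+2$ in the proof above.
A single pattern always has disjoint $0$-orbits.
Hence any $P \in \Pat^*_m$ can be turned into any $R \in \Pat^*_m$ in any sufficiently large number of steps.
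By translation invariance this holds on every square, which gives mixing in the moving head model.
Taking both heads at the center of the square gives it in the moving tape model.
\end{proof}

\section{Additional Information and Open Questions}

The hypothesis of disjoint $0$-orbits does not make the theorem vacuous for $M$.
Fix a cell on the east border of $[0,m-1]^2$, and let $A$ consist of all patterns in which this cell holds $0$ and the head is on it in state $\aE{1}$.
From $P \sqcup 0$ with $P \in A$, the head moves east forever and the tape never changes, so $A$ has disjoint $0$-orbits.
Thus $M$ can apply an arbitrary function to the other $m^2-1$ cells.

The second dimension is essential to our proof, since it lets the head travel beside the data and return around it.
Salo and T\"orm\"a conjecture that physically universal Turing machines also exist in one dimension~\cite{SaTo23}, and our argument does not settle this.
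We also use the large alphabet in an essential way, by storing states on the tape.

\begin{question}
Is there a Turing machine on the binary alphabet whose efficient physical universality has an equally short proof?
\end{question}

\end{document}
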